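\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RealPart}{Re}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

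\title{Nonsingular tight simplices in quaternionic projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohn, Kumar, and Minton predicted, by counting parameters, that tight
simplices of $N$ points in $\HH\Proj^{d-1}$ come in families of dimension
$(4d-3)N-N(N-1)/2-4d^2+1$ when $N/d$ lies between $4-2\sqrt2$ and
$4+2\sqrt2$. They confirmed this by computer in many cases with $d\le6$. We
prove that the count is exact in arbitrarily high dimensions and across the
whole interval: every pair $(d,N)$ in this range is within $o(d)$ of one for
which the defining equations have a nonsingular solution. The interval cannot
be enlarged. In particular, there are families of universally optimal codes in
$\HH\Proj^{d-1}$ with $(4+o(1))d^2$ parameters. The proof uses no computer
calculations. We build a singular simplex from a block design and deform it to
second order.
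\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{tight simplex} in $\HH\Proj^{d-1}$ is a set of $N$ lines spanned by
unit vectors $x_1,\dots,x_N\in\HH^d$ such that
\[
|\langle x_i,x_j\rangle|^2=\frac{N-d}{d(N-1)}\qquad\text{for }i\ne j.
\]
Such configurations, also called equiangular tight frames, are optimal codes,
and in fact they are universally optimal \cite{CK}. Over $\R$ and $\C$ their
defining equations are overdetermined. Cohn, Kumar, and Minton \cite{CKM}
discovered that the quaternions behave differently. Subtracting equations and
symmetries from variables leaves
\[
r(N,d)=(4d-3)N-\frac{N(N-1)}2-4d^2+1
\]
parameters, and this number is positive when $N/d$ lies in roughly the interval
$(4-2\sqrt2,4+2\sqrt2)$.

The count gives the true dimension of the moduli space at any
\emph{nonsingular} simplex, meaning one at which the Jacobian of the equations
is surjective (Definition~\ref{def:nonsingular}). The general existence theorem
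of \cite[\S4.1]{CKM} certifies by computer that nonsingular simplices exist for
$d=3,4,5,6$, with $N$ in the ranges $5$--$11$, $6$--$21$, $8$--$27$, and
$9$--$34$, respectively. We extend this phenomenon to high dimensions.

\begin{theorem}\label{thm:main}
For each $\varepsilon>0$ there is a $d_0$ with the following property. If
$d'\ge d_0$ and $4-2\sqrt2\le N'/d'\le4+2\sqrt2$, then there are $d$ and $N$
with
\[
|d-d'|+|N-N'|\le\varepsilon d'
\]
such that $\HH\Proj^{d-1}$ contains a nonsingular tight simplex of $N$ points.
Near this simplex, the moduli space of tight simplices is a manifold of
dimension exactly $r(N,d)$.
\end{theorem}

Together with Proposition~\ref{prp:dimension}, the theorem has the following
consequences.
\begin{enumerate}
\item The thresholds $4\pm2\sqrt2$ are sharp. The ratios $N/d$ of nonsingular
  tight simplices with $N>4$ form a dense subset of $(4-2\sqrt2,4+2\sqrt2)$.
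\item For each $\rho$ in this interval, there are families of universally
  optimal codes with $N/d\to\rho$ and with $(4\rho-\rho^2/2-4+o(1))d^2$
  parameters modulo isometries. For $\rho=4$ this is $(4+o(1))d^2$.
\item None of these codes is isometric to a code in $\C\Proj^{d-1}$.
\end{enumerate}
The theorem does not produce a simplex for every pair $(d,N)$ in the range, so
it does not prove the existence conjecture \cite[Conjecture~4.2]{CKM}. Our
values of $d_0$ are also extremely large.

To our knowledge, no infinite family of nonsingular tight simplices was
previously known. Many infinite families of real and complex simplices are
known, such as the Steiner frames of \cite{FMT} and those in
\cite{FJ,FI,Gl,ZC}, but they are all singular as quaternionic simplices. The
closest work on dimensions since \cite{CKM} seems to be that of Iverson,
Jasper, and Mixon \cite{IJM}. They certify by computer a parameter count for
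complex simplices with $N=2d$ and cyclic symmetry, for $d\le165$.

The method of \cite{CKM} starts from an approximate solution at which the
Jacobian is surjective. We start instead from an exact solution at which it is
not. That solution is a variant of the Steiner construction \cite{FMT}, with
holes as in \cite{FJ} and with graphs in place of blocks, an idea that also
appears in \cite{ZC}. We twist it by generic quaternionic phases. Rado's
theorem on independent transversals then confines the cokernel of the Jacobian
to a small explicit space, provided that $8p(1-p)>1$, where $p\approx d/N$.
This inequality describes exactly the interval above. We remove the remaining
cokernel at second order.

Section~\ref{sec:second} sets up the second-order criterion. The singular
simplex is constructed in \S\ref{sec:sparse} and \S\ref{sec:assembly}, and its
cokernel is analyzed in \S\ref{sec:stresses}. The two kinds of deformations we
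need are the subjects of \S\ref{sec:hadamard} and \S\ref{sec:coupling}. We
combine them in \S\ref{sec:conclusion}.

\section{Nonsingular simplices and second-order deformations}\label{sec:second}

\subsection{The equations}

Assume $2\le d<N$ and $N>4$. We write $\dagger$ for the conjugate transpose and
$\Tr$ for the real part of the trace. Matrices carry the inner product
$\Tr A^\dagger B$, and all projections are orthogonal.

After scaling, the Gram matrix of a tight simplex is a projection $P$ of size
$N$ and rank $d$, with diagonal entries $d/N$ and off-diagonal entries of a
common modulus $\mu$. The \emph{moduli space} of labeled tight simplices is the
set of such $P$ modulo conjugation by the diagonal group $\Sp(1)^N$. The
projections of rank $d$ form a manifold of dimension $4d(N-d)$. Its tangent
space at $P$ consists of the Hermitian matrices that anticommute with $R=2P-I$.
On the projections with no zero entries, define
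\[
F(P)=\Big(\log\frac{|P_{ij}|^2}{P_{ii}P_{jj}}\Big)_{i<j}
\in\R^{N(N-1)/2}/\R(1,\dots,1).
\]
The zeros of $F$ are the tight simplices. Indeed, if
$|P_{ij}|^2=\alpha P_{ii}P_{jj}$ for $i\ne j$, then $\alpha<1$, and $P^2=P$
gives $1=P_{ii}+\alpha(d-P_{ii})$, so the diagonal is constant.

\begin{definition}\label{def:nonsingular}
A tight simplex $P$ is \emph{nonsingular} if $DF(P)$ is surjective.
\end{definition}

This is the Gram matrix form of the condition checked in \cite[\S4.1]{CKM}.

\begin{proposition}\label{prp:dimension}
A nonsingular tight simplex is not equivalent to a complex one, and near it the
moduli space is a manifold of dimension $r(N,d)$. Consequently
$4-2\sqrt2<N/d<4+2\sqrt2$.
\end{proposition}

\begin{proof}
If $P$ is complex, then $DF(P)$ kills the tangent vectors with entries in
$\C\qj$, as well as $N-1$ complex directions that come from diagonal
conjugation. Its rank is then at most
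$2d(N-d)-N+1\le N^2/2-N+1<N(N-1)/2-1$, so $P$ is singular.

Now let $P$ be nonsingular, and conjugate it so that its first row is real. Its
stabilizer in $\Sp(1)^N$ is the centralizer of its entries in $\Sp(1)$. This is
$\{\pm1\}$, because the entries do not lie in a copy of $\C$. Thus the quotient
is locally a manifold of dimension $4d(N-d)-N(N-1)/2+1-3N=r(N,d)$. Finally,
$r(N,d)\ge0$ implies $N^2-8dN+8d^2<0$.
\end{proof}

\subsection{Regular families of quadratic forms}

We use the same symbol for a quadratic form and its symmetric bilinear form.

\begin{definition}
Let $\Omega_w$ be quadratic forms on a real vector space $V$ that depend
linearly on $w\in\sC$. We say $\sC$ is \emph{regular on $V$} if some $v\in V$
satisfies $\Omega_w(v)=0$ for all $w$ and $\Omega_w(v,\cdot)\ne0$ for all
$w\ne0$.
\end{definition}

In other words, the quadratic map $V\to\sC^*$ has a zero at which its
derivative is surjective. Regularity passes to subspaces of $\sC$. It also
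passes to $V$ from any space that maps linearly to $V$. The next lemma is the
standard Lyapunov--Schmidt argument.

\begin{lemma}\label{lma:LS}
Let $f$ be a smooth map to a vector space, with $f(x)=0$. Let $\sC$ be the
space of linear functionals $w$ with $D(w\circ f)(x)=0$. If the Hessians of the
functions $w\circ f$ make $\sC$ regular on $\ker Df(x)$, then arbitrarily near
$x$ there are zeros of $f$ at which $Df$ is surjective.
\end{lemma}

\begin{proof}
Write $f=(f_1,f_2)$ with $Df_1(x)$ surjective and $Df_2(x)=0$. Parametrize the
manifold $f_1=0$ near $x$ by its tangent space $\ker Df(x)$. As $t\to0$, the
maps $v\mapsto t^{-2}f_2(tv)$ converge locally in $C^1$ to the quadratic part
of $f_2$. A zero with surjective derivative persists under such perturbations.
\end{proof}

\begin{lemma}\label{lma:criteria}
Each of the following conditions implies that $\sC$ is regular on $V$.
\begin{enumerate}
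\item[(a)] There are finitely many vectors $v_i$, mutually orthogonal for every
  $\Omega_w$, such that each $w\ne0$ has $\Omega_w(v_i)<0$ for some $i$.
\item[(b)] There are a vector $v$ and a subspace $V'$ with $\Omega_w(v)=0$ and
  $\Omega_w(v,V')=0$ for all $w$, such that $\{w:\Omega_w(v,\cdot)=0\}$ is
  regular on $V'$.
\item[(c)] There are subspaces $\sC'\subseteq\sC$ and $V_1,V_2\subseteq V$ with
  $\Omega_w(V_1,V_1+V_2)=0$ for $w\in\sC'$, such that $\sC/\sC'$ is regular on
  $V_1$ and $\sC'$ is regular on $V_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the functionals $w\mapsto\Omega_w(v_i)$ span $\sC^*$ and satisfy a
linear relation with positive coefficients $t_i$. Take $v=\sum\sqrt{t_i}\,v_i$.
For (b), apply Lemma~\ref{lma:LS} to the quadratic map $V\to\sC^*$ at $v$. In
(c), let $v_1$ and $v_2$ witness the two regularity hypotheses. The equations
from $\sC'$ hold at $v_1'+tv_2$ for all $v_1'\in V_1$. For small $t\ne0$, the
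implicit function theorem solves those from a complement of $\sC'$ with $v_1'$
near $v_1$. The derivative there is block triangular with surjective diagonal
blocks.
\end{proof}

\subsection{Flexes and stresses}

We borrow two terms from rigidity theory \cite{CW}. A \emph{flex} of a tight
simplex $P$ is a tangent vector $E$ with $\RealPart\overline{P_{ij}}E_{ij}=0$
for all $i,j$. A \emph{stress} is a Hermitian matrix $W$ that commutes with $P$
and has entries $W_{ij}=w_{ij}P_{ij}$ with real \emph{weights} $w_{ij}$.
Equivalently, $P$ is a critical point of
\[
f_W(P')=\sum_{i,j}w_{ij}|P'_{ij}|^2
\]
on the manifold of projections. A curve of projections with velocity $E$ has
$t^2$ coefficient $-RE^2$ plus a tangent vector. Hence the $t^2$ coefficient of
$f_W$ along it is
\begin{equation}\label{eq:Omega}
\Omega_W(E)=\sum_{i,j}w_{ij}|E_{ij}|^2-2\Tr WRE^2.
\end{equation}
The \emph{trivial} stresses are the matrices $(fR+Rf)/2+cI$, with $f$ real and
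diagonal and $c\in\R$. Their off-diagonal weights are $f_i+f_j$, and
\eqref{eq:Omega} shows that their forms vanish on flexes.

\begin{proposition}\label{prp:criterion}
If the space of stresses modulo trivial stresses is regular on the space of
flexes, then there are nonsingular tight simplices arbitrarily near $P$.
\end{proposition}

\begin{proof}
A functional that annihilates the image of $DF(P)$ is given by symmetric
weights $(w_{ij})_{i\ne j}$ with sum zero. Set
$w_{ii}=-\mu^2(N/d)^2\sum_{j\ne i}w_{ij}$. As functions of the quantities
$|P_{ij}|^2$, the expressions $f_W$ and $\mu^2\sum_{i\ne j}w_{ij}F_{ij}$ then
have the same differential. Thus $W$ is a stress. Along a flex these quantities
change by $O(t^2)$, so the two expressions also have the same Hessian on
flexes.

If $W$ is trivial, then $w_{ij}=f_i+f_j$ with $\sum f_i=0$. Comparing diagonal
entries gives $f_i(d-1)/(N-1)=-c$, so $f=0$. Thus our functionals embed in the
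stresses modulo trivial stresses. Flexes lie in $\ker DF(P)$, and
Lemma~\ref{lma:LS} applies.
\end{proof}

\section{Sparse projections}\label{sec:sparse}

The Steiner construction is built from projections of rank one, which forces
$N/d$ to be close to an integer. To reach all ratios we need other building
blocks.

\begin{proposition}\label{prp:sparse}
There are positive integers $\Theta_1,\Theta_2,\Theta_3$ with the following
property. Let $L\ge4$ be even, let $\ell$ be a positive multiple of $\Theta_3$,
and let $\nu\ge0$. Suppose $p\pm\nu$ are multiples of $1/L$ in $[1/8,7/8]$.
Then there is a quaternionic projection of size $\Theta_1L\ell$ with diagonal
entries $p$, in which the rest of each row consists of one entry of modulus
$\nu$, a further $\Theta_2\ell$ entries of a common nonzero modulus, and zeros.
\end{proposition}

Call the squared modulus of an entry its \emph{mass}. We will cut the masses of
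several projections into parts and recombine the parts in pairs, using the
orthogonality of $\C$ and $\C\qj$.

A projection is \emph{supported on} a graph if its rows are indexed by the
vertices and its off-diagonal entries vanish outside the edges. We equip each
$D$-regular graph with an orientation and a proper edge coloring by $2D^2$
colors, such that the two ends of an edge share no color except that of the
edge. Such a coloring can be found greedily.

\begin{lemma}\label{lma:split}
Let $\Gamma$ be $D$-regular and let $s\ge1$. There are a regular graph
$\Gamma'$, a homomorphism $\Gamma'\to\Gamma$, a partition of the edges over
each edge $e$ into $2^s$ classes, and a number $\beta>0$, with the following
property. Given probability vectors $\theta_e\in\R^{2^s}$ and a complex
projection $Q$ supported on $\Gamma$ with constant diagonal, some complex
projection supported on $\Gamma'$ has the same diagonal and has mass
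$\beta\theta_{e,i}|Q_e|^2$ on each edge in the $i$th class over $e$.

The number $\beta$, the number of vertices over each vertex, and the degree of
each class at the vertices over either end of $e$ depend only on $D$ and $s$.
\end{lemma}

\begin{proof}
By iteration we may assume $s=1$. Let
\[
J=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
V_e=\begin{pmatrix}\sqrt{\theta_{e,1}}&\qi\sqrt{\theta_{e,2}}\\
\qi\sqrt{\theta_{e,2}}&\sqrt{\theta_{e,1}}\end{pmatrix}.
\]
Every entry of $J$ and of $JV_e$ has mass $1/2$. For a vertex $x$, let $U_x$ be
a tensor product with one factor for each color. The factor is $J$ if an edge
of that color leaves $x$, it is $JV_e$ if an edge $e$ of that color enters $x$,
and it is $I_2$ otherwise. The blocks $Q_{xy}U_x^\dagger U_y$ form a
projection. For an edge $e$ from $x$ to $y$, the product $U_x^\dagger U_y$ has
one factor $V_e$, has $2D-2$ factors whose entries have mass $1/2$, and has
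identity factors otherwise. The diagonal and off-diagonal entries of $V_e$ give
the two classes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:sparse}]
\emph{Step 1: a banded projection.} Fix $\pi\in\{p-\nu,p+\nu\}$ and set
$\sigma=\pi(1-\pi)$. There is a real projection $Q$ of size $300L$ with
diagonal $\pi$ and with $Q_{xy}=0$ for $|x-y|\ge12$. For $\pi\le1/2$ it comes
from spectral tetris \cite{CFMWZ}, as follows. We list unit vectors so that
each of $300L\pi$ coordinates receives total mass $1/\pi$. Repeat $e_j$ until
coordinate $j$ lacks only a mass $t<1$. If $t>0$, append the two vectors
$\sqrt{t/2}\,e_j\pm\sqrt{1-t/2}\,e_{j+1}$. Then pass to $e_{j+1}$. Each
coordinate is used by at most $12$ consecutive vectors, and $Q$ is $\pi$ times
the Gram matrix. For $\pi>1/2$, take the complementary projection.

Divide the indices into $L$ consecutive intervals of length $300$, ordered
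cyclically. Each row has off-diagonal mass $\sigma$, so the submatrix between
two neighboring intervals has total mass at most $11\sigma$. In each interval,
choose the centers of twelve disjoint subintervals of length $23$, and match
six of them with centers in each neighboring interval. Rotating a matched pair
of coordinates by an angle $\theta$ preserves the diagonal and adds
$2\sigma\sin^2\theta$ to the mass between their intervals. We can therefore
make each of these masses exactly $12\sigma$. The off-diagonal mass within each
interval is then $276\sigma$.

\emph{Step 2: averaging.} Let $\Gamma$ be the $899$-regular graph that joins
indices in equal or neighboring intervals. Apply one permutation within all the
even intervals and another within all the odd ones. This gives $t_0=(300!)^2$
projections supported on $\Gamma$ for each choice of sign in $\pi=p\pm\nu$. On
an edge $e$, the masses of these $2t_0$ projections add up to $n_eu$. Here
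$u>0$ does not depend on $e$, and $n_e$ is one of two absolute integer
constants, according to whether $e$ lies within an interval. We may assume
$n_e\ge2t_0$.

Any $n$ nonnegative numbers with sum $nu$ can be cut and packed into $n$ bins
of size $u$, with at most two parts in each bin. Indeed, one can fill a bin
with the smallest number and part of the largest, and use induction (this is
the alias method \cite{Wa}). Pack the masses on each edge $e$ into $n_e$ bins
in this way, after padding with zeros.

Now take an even and an odd copy of each projection. Replace each bin by two
bins, so that each new bin uses one even and one odd copy. Index the $4t_0$
projections by $A=\Z/t_0\times\Z/2\times\Z/2$, where the last two coordinates
record the sign and the parity. Apply Lemma~\ref{lma:split} to each projection,
with one class for each bin and zero mass on the unused classes. We obtain
complex projections $Q_r$, for $r\in A$, supported on a common $D$-regular
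graph, where $D$ is an absolute constant. On each edge at most two of them are
nonzero, and if there are two, they have opposite parity. The total mass on an
edge is $0$ or $\beta u$, and the number of edges of the second kind at a
vertex is an absolute constant.

\emph{Step 3: merging.} Set $\Theta_3=(D!)^D$. Then every maximal prime power
dividing $\ell$ is at least $D$. Hence $\C^\ell$ has $D+1$ mutually unbiased
bases, by \cite{WF} and tensor products. Assign one of them to each vertex, so
that adjacent vertices get different bases.

Let $\omega$ range over the functions from the set of colors to $A$, and let
$|\omega|\in A$ be the sum of the values of $\omega$. Consider
$\bigoplus_\omega Q_{|\omega|}\otimes I_\ell$. At a vertex $x$, we pass to the
orthonormal basis consisting of the $\HH^\ell$-valued functions
\[
\omega\mapsto
\begin{cases}
|A|^{-D/2}\,b\,\qj^{\epsilon_x(\omega)}\chi(\omega)
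 &\text{if $\omega=\eta$ on the colors absent from $x$,}\\
0&\text{otherwise.}
\end{cases}
\]
Here $\eta$ is any assignment on the absent colors, $\chi$ is a complex
character of the $D$ coordinates present at $x$, and $b$ runs over the basis
assigned to $x$. The exponent $\epsilon_x(\omega)\in\{0,1\}$ is the total
parity of $\omega$ on the colors of the edges leaving $x$.

Consider an entry between basis vectors at the two ends of an edge $xy$ of
color $i$. It vanishes unless $\eta$ and $\eta'$ agree wherever both are
defined. In that case they determine all of $\omega$ except $\omega_i$, and the
entry is
\[
|A|^{-D}\sum_{\omega_i\in A}\overline{\chi(\omega)}\,
\qj^{-\epsilon_x(\omega)}\,(Q_{|\omega|})_{xy}\,(b^\dagger b')\,
\qj^{\epsilon_y(\omega)}\chi'(\omega).
\]
At most two terms are nonzero. Modulo $2$, the sum $\epsilon_x+\epsilon_y$
differs by a constant from the parity of $|\omega|$. So if there are two terms,
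one lies in $\C$ and the other in $\C\qj$. Their masses therefore add, and the
entry has mass $0$ or $|A|^{-2D}\beta u/\ell$. Each edge of nonzero total mass
contributes $|A|^{2D-1}\ell$ nonzero entries to a row.

Finally, the diagonal block at $x$ is multiplication by $p+\nu\chi_0(|\omega|)$,
where $\chi_0$ is the sign character of $A$. In the new basis it has diagonal
$p$ and one further entry $\pm\nu$ in each row.
\end{proof}

\section{A singular simplex}\label{sec:assembly}

We use the following existence results. Hadamard matrices are real, and we
scale them to be orthogonal.
\begin{itemize}
\item Fix a $\Delta$-regular graph $\Gamma$ and a number $\Delta'$. Remove a
  regular spanning subgraph of degree $\Delta'$ from a sufficiently large
  complete graph. If the degree and the number of edges of the remainder are
  divisible by those of $\Gamma$, then its edges can be partitioned into copies
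  of $\Gamma$ (see \cite{Wi} for $\Delta'=0$ and \cite[Theorem~1.2]{BKLO} in
  general). In particular, a Steiner system $S(2,k,m)$ exists for all large
  $m\equiv1\pmod{k(k-1)}$.
\item For each $k$ and all large $h$ there is a transversal design
  $\mathrm{TD}(k,h)$, that is, a partition into $k$-cliques of the complete
  $k$-partite graph with parts of size $h$ \cite{CES}.
\item For each odd $u$ and all large $t$ there is a Hadamard matrix of order
  $2^tu$ \cite{Se}. Thus every residue class to an odd modulus contains
  Hadamard orders divisible by arbitrarily high powers of $2$. There is also a
  Hadamard matrix of order $2(q+1)$ for each prime $q\equiv1\pmod4$ \cite{Pa}.
\end{itemize}

\subsection{Pieces}

Fix $\rho\in(4-2\sqrt2,4+2\sqrt2)$, and set $\Theta=16\Theta_1\Theta_2\Theta_3$.
By the prime number theorem for progressions, there are arbitrarily large
distinct primes $\lambda\equiv\lambda'\equiv\Theta-1\pmod{\Theta^3}$ such that
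\[
p=\lambda/L,\qquad\text{where }L=\lambda+\lambda',
\]
is as close as we wish to $1/\rho$. Note that $8p(1-p)$ then exceeds $1$ by a
margin that does not shrink as $L$ grows. Set
\[
\Delta=\lambda\lambda',\qquad\Delta_*=(\lambda+1)(\lambda'-1),\qquad
c=\lambda'-\lambda=\Delta_*-\Delta+1.
\]

Proposition~\ref{prp:sparse}, with $\nu=1/L$ and $\ell=(\Delta-1)/\Theta_2$,
gives a projection $G$ with diagonal $p$. With $\nu=0$ and
$\ell=\Delta_*/\Theta_2$, it gives a projection $G_*$ with diagonal $p+1/L$.
Their rows have off-diagonal mass $\Delta/L^2$ and $\Delta_*/L^2$. It follows
that all their nonzero off-diagonal entries have modulus $1/L$, and that their
graphs are regular of degrees $\Delta$ and $\Delta_*$. We call copies of $G$
and $G_*$ \emph{pieces}.

Let $g$ and $g_*$ be the sizes of $G$ and $G_*$. Since $L\equiv2\pmod4$ and
$\Delta-1\equiv\Delta_*\equiv\Theta(\Theta-2)\pmod{\Theta^3}$, the powers of
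$2$ in $g$ and in $g_*$ divide $c$. Moreover, $\Delta$ is coprime to $gg_*$.
To see this, we need only exclude $\lambda+1=j\lambda'$ and
$\lambda'-1=j\lambda$ with $1\le j\le8$. Reduction modulo $\Theta$ leaves only
$\lambda'=2\lambda+1$, which fails modulo $\Theta^3$.

\subsection{Cells}

Let $M$ be the odd part of $gg_*$. Choose a large Hadamard order
$n_0\equiv-\Delta^{-1}\pmod M$, and then a much larger one $n_1\equiv c\pmod M$,
each divisible by a higher power of $2$ than $c$ is. Set
\[
k=n_0\Delta+1,\qquad h=n_0n_1\Delta+c.
\]
Then $g$ divides $kn_0$. Hence the complete graph on $k$ points can be
partitioned into copies of the graph of $G$, with $n_0$ copies at each point.

Both $g$ and $g_*$ divide $h$. Cover $h$ points by disjoint copies of the graph
of $G_*$. The complement has degree $(n_0n_1-1)\Delta$, so it can be
partitioned into copies of the graph of $G$. Each of the $h$ points now lies in
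$n_0n_1$ pieces, exactly one of which is a copy of $G_*$. We fix these two
decompositions and a $\mathrm{TD}(k,h)$.

For use in \S\ref{sec:coupling}, consider the $k^2+2$ pairwise nonproportional
linear forms
\begin{equation}\label{eq:forms}
t,\qquad t',\qquad u+st-s't'\quad(0\le s,s'<k)
\end{equation}
in the variables $(t,t',u)$. Fix an integer linear form $\varphi$ that forms a
basis over $\mathbb{Q}$ with each two of them. Let $\kappa$ be $k!$ times the
product of the absolute values of the resulting determinants.

Next choose a large Hadamard order $x_1$ congruent to $1$ modulo the odd part
of $hk$. Then
\[
n_0n_1x_1\Delta+c=h+(k-1)n_1(x_1-1)=h|Y|,
\]
where $Y$ is a set with $|Y|\equiv1\pmod{k(k-1)}$. We take $|Y|$ large in terms
of $k$ and fix a Steiner system $S(2,k,|Y|)$ on $Y$. \emph{Everything chosen so
far is now regarded as constant.}

Let $M'$ be the odd part of $h|Y|\kappa$. Consider the Hadamard orders
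$x_2=2(q+1)4^j$, where $q\equiv1\pmod{4M'}$ is prime and
$4^{j+1}\equiv1\pmod{M'}$. Set $n=n_0n_1x_1x_2$. Since $x_2\equiv1\pmod{M'}$,
the same calculation gives
\[
n\Delta+c=h|Y|m,\qquad m\equiv1\pmod{k(k-1)},\qquad\gcd(m,\kappa)=1.
\]
Given a large real number $x$, we can take $4^j$ within a constant factor of
$x^{9/10}$ and then choose $q$ so that $x_2=(1+o(1))x$. In this way $n$ can be
made asymptotic to any prescribed large number, while
\begin{equation}\label{eq:sylvester}
4^j\ge2(n/4^j)^2.
\end{equation}

The set of \emph{points} is $Y\times\{1,\dots,h\}\times\Z/m$, and a
\emph{fiber} is the set of points over one element of $Y$. We define
\emph{cells} of three kinds, so that every two points lie in exactly one cell.
\begin{enumerate}
\item Place a $\mathrm{TD}(k,h)$ over each block of the Steiner system on $Y$.
  Call its cliques \emph{base lines}, and number the elements of each base line
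  as $b_0,\dots,b_{k-1}$. The \emph{core lines} over it are the sets
  $\{(b_s,z+st):0\le s<k\}$, with $z\in\Z/m$ and \emph{slope} $t\in\Z/m$.
\item The \emph{holes} are the sets $\{y\}\times\{1,\dots,h\}\times\{z\}$.
\item Put an $S(2,k,m)$ on the $m$ holes in each fiber, and place a
  $\mathrm{TD}(k,h)$ over each of its blocks. The resulting cliques are the
  remaining cells.
\end{enumerate}
Cells of the first and third kinds have $k$ points and are called \emph{lines}.

\subsection{The simplex}

Place our fixed decomposition into pieces on each cell, respecting the
numbering on core lines. We call the rows of the pieces \emph{nodes}, so that
each node belongs to one piece, one cell, and one point. The number of nodes at
a point is
\[
n_0n_1+n_0\frac{n\Delta+c-h}{k-1}=n.
\]

Choose a \emph{phase} $\gamma(S,a)\in\Sp(1)$ for each cell $S$ and each point
$a\in S$. Let $X$ be the direct sum of all the pieces, conjugated by the
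diagonal matrix that has $\gamma(S,a)$ at the nodes of $S$ at $a$. For points
$a\ne b$, the $n\times n$ block $X_{ab}$ has exactly one nonzero entry. We
write it as $\zeta_{ab}/L$, with $|\zeta_{ab}|=1$, and we set $\zeta_{aa}=1$.

Let $H=H_0\otimes H_1\otimes H_2$ be a product of Hadamard matrices of orders
$n_0$, $n_1$, and $x_1x_2$, where $H_2$ has the Sylvester matrix of order $4^j$
as a tensor factor. At each point we label the columns of $H$ by the nodes
there. The hole receives the columns of $H_0\otimes H_1\otimes v_2$ for one
column $v_2$ of $H_2$. Each line receives those of $H_0\otimes v_1\otimes v_2$
for some columns $v_1$ and $v_2$ of $H_1$ and $H_2$. Let $U$ be the direct sum
of these copies of $H$, and set
\[
P=UXU^t.
\]

The entries of $P_{ab}$ are $\pm\zeta_{ab}/(Ln)$ for $a\ne b$. Also
$P_{aa}=pI+vv^t/L$, where $v$ is the column of $H$ at the node of $G_*$. Thus
$P$ is a tight simplex, for every choice of phases, with
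\begin{equation}\label{eq:parameters}
N=n(n\Delta+c),\qquad \frac dN=p+\frac1{Ln}.
\end{equation}

\section{Stresses for generic phases}\label{sec:stresses}

We often use node coordinates, in which $P$ becomes $X$ and $R$ becomes $2X-I$.
Since $H$ is real, the conditions on stresses and flexes have the same form in
both coordinate systems. In the $(a,b)$ block, the entries of a stress lie in
$\R\zeta_{ab}$, and those of a flex are orthogonal to $\zeta_{ab}$.

For pieces $G_1,G_2$ with $R_i=2G_i-I$, let
\[
T(G_1,G_2)=\{\delta:R_1\delta+\delta R_2=0\}.
\]
Its orthogonal complement consists of the \emph{intertwiners}, the matrices $W$
with $R_1W=WR_2$. An intertwiner supported in a single row or column is zero,
because no coordinate vector is an eigenvector of a piece.

The following lemma is the source of the thresholds $4\pm2\sqrt2$.

\begin{lemma}\label{lma:rado}
Suppose $L$ is large enough, and fix a row $x_0$ and a column $y_0$. The
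following holds for all arrays of quaternions $(\xi_{xy})_{x\ne x_0,y\ne y_0}$
outside a proper algebraic subset. If an intertwiner satisfies
$W_{xy}\in\R\xi_{xy}$ whenever $x\ne x_0$ and $y\ne y_0$, then all these
entries vanish.
\end{lemma}

\begin{proof}
Let $\Pi_1^\pm$ project onto the $\pm1$ eigenvectors of $R_1$ that vanish at
$x_0$, and define $\Pi_2^\pm$ similarly using $y_0$. For $x\ne x_0$,
\[
(\Pi_1^+)_{xx}=(G_1)_{xx}-\frac{|(G_1)_{xx_0}|^2}{(G_1)_{x_0x_0}}=p+O(1/L),
\]
and likewise $(\Pi_1^-)_{xx}=1-p+O(1/L)$. The map
$\Pi(\delta)=\Pi_1^+\delta\Pi_2^-+\Pi_1^-\delta\Pi_2^+$ projects onto a
subspace $T_0$ of $T(G_1,G_2)$ whose elements vanish on row $x_0$ and column
$y_0$. On the four real coordinates of any other entry, the trace of $\Pi$ is
\[
8p(1-p)+O(1/L)\ge1.
\]
The rank of a compression of $\Pi$ is at least its trace. Therefore the
restriction of $T_0$ to any $s$ of these entries has dimension at least $s$.

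Rado's theorem \cite{Ra} says that if every $s$ members of a finite family of
subspaces span at least $s$ dimensions, then one can choose linearly
independent vectors, one from each subspace. Hence the functionals
$\delta\mapsto\RealPart\overline{\xi_{xy}}\delta_{xy}$ are independent on $T_0$
for some $\xi$, and so for generic $\xi$. An intertwiner as in the statement is
orthogonal to $T_0$, so it gives a linear relation among these functionals.
\end{proof}

Call a stress \emph{cellular} if, in node coordinates, it is a direct sum
$\bigoplus_SW_S$ over the cells.

\begin{proposition}\label{prp:stresses}
For almost all phases, every stress is the sum of a cellular stress and
$AR+RA$, where $A=\bigoplus_aA_a$ is a direct sum over the points of real
symmetric matrices.
\end{proposition}

\begin{proof}
Let $G_1$ and $G_2$ be pieces of $X$ in distinct cells $S$ and $S'$. The pairs
$(a,b)$ with $a\in S\setminus S'$ and $b\in S'\setminus S$ lie in distinct
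cells, different from $S$ and $S'$. For random phases, the corresponding
$\zeta_{ab}$ are therefore independent and uniform, given the phases of $S$ and
$S'$. We may thus assume that Lemma~\ref{lma:rado} applies to the
$(G_1,G_2)$ block $W'$ of every stress, provided that $x_0$ and $y_0$ include
the nodes at the common point of $S$ and $S'$, if there are any.

If one of the pieces has no such node, we can vary $x_0$ or $y_0$. Then $W'$ is
supported in one row or column, and it vanishes.

Otherwise $W'$ is supported in row $x_0$ and column $y_0$, and
\[
(R_1)_{xx_0}W'_{x_0y}=W'_{xy_0}(R_2)_{y_0y}\qquad(x\ne x_0,\ y\ne y_0).
\]
Hence $W'_{x_0y}=t(R_2)_{y_0y}$ and $W'_{xy_0}=(R_1)_{xx_0}t$ for a single
quaternion $t$. The positions $(x_0,y)$ and $(y_0,y)$ lie in the same $(a,b)$
block, so $t$ is real. Set $A_{x_0y_0}=t$. After we subtract the corresponding
block of $AR+RA$ from $W'$, an intertwiner with at most one nonzero entry
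remains, and it is zero.
\end{proof}

The rows of $H$ are triples $i=(i_0,i_1,i_2)$. A \emph{subpoint} is the set of
rows of $P$ with a given point and a given $i_0$. Our labeling of the columns
has the following consequence for a cellular stress. If $a\ne b$ lie on a line,
then the weights $w_{ij}$ in the $(a,b)$ block depend only on $i_0$ and $j_0$.
If they lie in a hole, the weights depend only on $(i_0,i_1)$ and $(j_0,j_1)$.
In the other direction, the trivial stress $(fR+Rf)/2+cI$ is cellular whenever
$f$ is constant on subpoints.

\section{Deforming the Hadamard matrices}\label{sec:hadamard}

\subsection{A single matrix}

For a Hadamard matrix $H$ and a real symmetric matrix $B$, set
$\omega_{ix}=(BH)_{ix}/H_{ix}$. Define a quadratic form on real symmetric
matrices by
\[
\sH_B(\Sigma)=\sum_{i,x}\omega_{ix}(\Sigma H)_{ix}^2-\Tr B\Sigma^2.
\]
Let $\Xi=\qi\Sigma_1+\qj\Sigma_2+\qk\Sigma_3$, with each $\Sigma_s$ real and
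symmetric. The masses of the entries of the unitary matrix $e^{t\Xi}H$ are
constant to first order, and
\begin{equation}\label{eq:hadamardhessian}
[t^2]\sum_{i,x}\omega_{ix}|(e^{t\Xi}H)_{ix}|^2
=\sH_B(\Sigma_1)+\sH_B(\Sigma_2)+\sH_B(\Sigma_3).
\end{equation}
Call $B$ \emph{trivial} if $\omega_{ix}$ is a function of $i$ plus a function of
$x$, or equivalently if $B=D+HD'H^t$ with $D$ and $D'$ diagonal. Then
$\sH_B=0$, since the rows and columns of a unitary matrix have norm $1$.

\begin{proposition}\label{prp:hadamard}
Let $H=K\otimes\mathsf S$, where $K$ is a Hadamard matrix of order $n'$ and
$\mathsf S$ is the Sylvester matrix of order $4^j\ge2n'^2$. Under the forms
\eqref{eq:hadamardhessian}, the symmetric matrices modulo trivial ones are
regular on the space of triples $(\Sigma_1,\Sigma_2,\Sigma_3)$.
\end{proposition}

\begin{proof}
We use the tangent vectors to Di\c{t}\u{a}'s deformations of a tensor product
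\cite{Di}. Given a factorization $H=H'\otimes H''$, write matrices in the basis
$e_i\otimes v_x$, where $v_x$ runs over the columns of $H''$. Let $\Phi$ be
diagonal in this basis, with generic entries $\phi(i,x)$. Multiplying $H$ by
$\Phi$ scales each entry by the corresponding $\phi(i,x)$, and it follows that
\begin{equation}\label{eq:dita}
\sH_B(\Phi,\Sigma)=\frac12\sum_{i,x,i',x'}
\big(\phi(i,x')+\phi(i',x)-\phi(i,x)-\phi(i',x')\big)B_{ix,i'x'}\Sigma_{ix,i'x'}.
\end{equation}
The coefficient is nonzero exactly when $i\ne i'$ and $x\ne x'$. In particular,
$\sH_B(\Phi)=0$.

Index the rows of $\mathsf S$ by $\Lambda=\F_2^{2j}$ and its columns $s_z$ by
the dual space. Choose three pairwise complementary subspaces
$\Lambda_1,\Lambda_2,\Lambda_3$. Each $\Lambda_s$, together with a complement,
gives a factorization $\mathsf S=\mathsf S_s'\otimes\mathsf S_s''$ in which the
rows of $\mathsf S_s''$ are indexed by $\Lambda_s$. We will apply
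Lemma~\ref{lma:criteria}(b) twice.

First take $v=(\Phi_1,\Phi_2,\Phi_3)$, where $\Phi_s$ comes from
$H'=K\otimes\mathsf S_s'$ and $H''=\mathsf S_s''$. Expand
$B=\sum B_{\alpha\beta}\otimes\mathsf M^\alpha\mathsf T^\beta$, where
$\mathsf M^\alpha$ is multiplication by a character of $\Lambda$ and
$\mathsf T^\beta$ is a translation. By \eqref{eq:dita}, the condition
$\sH_B(\Phi_s,\cdot)=0$ means that for $\alpha\notin\Lambda_s^\perp$, the
matrix $B_{\alpha\beta}$ is diagonal and vanishes unless $\beta\in\Lambda_s$.
A nonzero $\alpha$ lies in at most one $\Lambda_s^\perp$. So if all three
conditions hold, the terms with $\alpha\ne0$ have $\beta=0$ and add up to a
diagonal matrix. We are reduced to the matrices
\[
B=\sum_zB_z\otimes s_zs_z^t.
\]
We treat them on the space $V'$ of triples $(\Sigma_1,\Sigma_2,0)$ in which
$\Sigma_s$ commutes with the translations by $\Lambda_s$. By \eqref{eq:dita},
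$V'$ is orthogonal to $v$.

Next take $v'=(\Phi_1',\Phi_2',0)\in V'$, where $\Phi_s'$ comes from
$H'=\mathsf S_s'$ and $H''=K\otimes\mathsf S_s''$. Suppose $v'$ is orthogonal
to $V'$ for such a $B$. Then \eqref{eq:dita} shows that the off-diagonal
entries of $K^tB_zK$ are unchanged when $z$ is translated by $\Lambda_1^\perp$
or by $\Lambda_2^\perp$. They are therefore independent of $z$. Modulo trivial
matrices, we are reduced to $B=B_0\otimes I$.

For these we use the triples $(\Sigma,0,0)$ with
\[
\Sigma=\sum_{i,x}\Sigma_{ix}\otimes e_ie_i^t\otimes v_xv_x^t,
\]
where $i$ runs over the rows of $\mathsf S_1'$ and $v_x$ over the columns of
$\mathsf S_1''$. They lie in $V'$ and are orthogonal to $v'$. Moreover
$\sH_B(\Sigma)=\sum_{i,x}\sH_{B_0}(\Sigma_{ix})$, where the $4^j$ forms on the
right are those attached to $K$.

We claim that $\sH_{B_0}$ takes a negative value unless $B_0$ is trivial for
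$K$. For a standard Gaussian symmetric matrix $\Sigma$, both terms of
$\sH_{B_0}(\Sigma)$ have mean $(n'+1)\Tr B_0$. So if $\sH_{B_0}\ge0$, then it is
zero. Pairing $e_1e_i^t+e_ie_1^t$ with $e_1e_l^t+e_le_1^t$ then gives
$(B_0)_{il}=\sum_x\omega_{1x}K_{ix}K_{lx}$ for distinct $i,l\ne1$. The same
identity holds for $i=1$ by definition of $\omega$. Hence $B_0$ is trivial.

By Steinitz's theorem, a set that positively spans $\R^D$ has a subset of size
at most $2D$ that does so. Thus at most $2n'^2$ matrices suffice to provide a
negative value for every nontrivial $B_0$. Place them in different positions
$(i,x)$ and apply Lemma~\ref{lma:criteria}(a).
\end{proof}

\subsection{Reduction to cellular stresses}

Let $V_1$ be the space of commutators $[\Xi,P]$, where $\Xi=\bigoplus_a\Xi_a$
and each $\Xi_a$ is as in \eqref{eq:hadamardhessian}. Let $\sC$ be the space of
stresses modulo trivial stresses.

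\begin{proposition}\label{prp:reduction}
The elements of $V_1$ are flexes. For almost all phases there is a subspace
$\sC'\subseteq\sC$, represented by cellular stresses, such that the forms from
$\sC'$ vanish on $V_1$ and $\sC/\sC'$ is regular on $V_1$.
\end{proposition}

\begin{proof}
Replace the copy of $H$ at each point $a$ by a quaternionic unitary matrix
whose entries have masses $m_a(i,x)$. The off-diagonal masses of $P$ become
$L^{-2}m_a(i,x)m_b(j,y)$. Here $(x,y)$ is the position of the nonzero entry of
$X_{ab}$ if $a\ne b$, while $x=y$ is the node of $G_*$ if $a=b$. The diagonal
entries become $p+m_a(i,x)/L$, with $x$ the node of $G_*$. In particular, $V_1$
consists of flexes.

For a stress $W$, the function $f_W$ becomes a polynomial in the $m_a(i,x)$.
Let $\omega_a(i,x)$ be its partial derivatives at the value $1/n$. Since $f_W$
is stationary under real rotations of each copy of $H$, we have
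$\omega_a(i,x)H_{ix}=(B_aH)_{ix}$ with $B_a$ symmetric. Thus
$\Omega_W([\Xi,P])$ is the sum over $a$ of the forms
\eqref{eq:hadamardhessian} for $B_a$. Proposition~\ref{prp:hadamard} applies by
\eqref{eq:sylvester}. It shows that $\Omega_W$ vanishes on $V_1$ exactly when
every $B_a$ is trivial. Let $\sC'$ be the classes of these stresses. Then
$\sC/\sC'$ is regular on $V_1$.

Suppose every $B_a$ is trivial, and decompose $W$ as in
Proposition~\ref{prp:stresses}. Let $x$ be a node at $a$ that belongs to a line
$S$, and let $y$ be one of its $\Delta$ neighbors, at the point $b$. In the
$(a,b)$ block,
\[
w_{ij}=2\frac{(HA_a)_{ix}}{H_{ix}}+2\frac{(HA_b)_{jy}}{H_{jy}}
+(\text{a function of $i_0$ and $j_0$}).
\]
Summing over $y$ and $j$ shows that $\omega_a(i,x)$ is
$4\Delta L^{-2}(HA_a)_{ix}/H_{ix}$ plus a function of $i_0$ and $x$. Since
$B_a$ is trivial, there are functions $f_a$ and $\phi_x$ with
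\[
(HA_a)_{ix}=\big(f_a(i)+\phi_x(i_0)\big)H_{ix}
\]
for all nodes $x$ at $a$ that belong to lines. Multiplication by a function of
$i_0$ preserves the span of the columns assigned to $S$. Hence the symmetric
matrix $A_a-H^tf_aH$ has no entries between a line and any other cell. Only one
hole passes through $a$, so it has no entries between distinct cells.
Therefore $W-(fR+Rf)$ is cellular.
\end{proof}

\section{Coupling disjoint cells}\label{sec:coupling}

\subsection{Local forms}

Let $S$ be a cell and $S'$ a line disjoint from it. A \emph{coupling} of $S$
and $S'$ is a flex that has the form $\delta+\delta^\dagger$ in node
coordinates, with $\delta$ supported in the $(S,S')$ block.

\begin{lemma}\label{lma:orthogonal}
Let $W$ be a cellular stress. Then every coupling is $\Omega_W$-orthogonal to
$V_1$. Couplings of two different pairs of cells are $\Omega_W$-orthogonal,
provided that whenever both use a block $(a,b)$ inside a hole, they use
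different pairs of columns of $H_2$ there.
\end{lemma}

\begin{proof}
In node coordinates, $WR$ is block diagonal with respect to the cells, and an
element of $V_1$ has entries only between cells that meet. So the second term
of \eqref{eq:Omega} contributes nothing in either case.

For the first term, consider a block $(a,b)$ with $a\ne b$, lying in a cell
$S''$. There $[\Xi,P]$ equals $\Xi_aP_{ab}-P_{ab}\Xi_b$. On one side, each of
these two terms involves only the columns of $H$ assigned to $S''$.
Multiplication by the weights preserves this property, whereas a coupling
involves those columns on neither side. This proves the first assertion.

If $S''$ is a line, multiplication by the weights preserves the span of the
columns assigned to each cell. If $S''$ is a hole, it preserves the column of
$H_2$ on each side. This proves the second.
\end{proof}

From now on we undo the conjugation by phases within each cell. Then $W_S$
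ranges over a fixed vector space that depends only on whether $S$ is a line or
a hole. Similarly, $\delta$ lies in a fixed space $T=\bigoplus T(G_1,G_2)$,
where $G_1$ and $G_2$ run over the pieces of $S$ and $S'$. The phases enter
only through the \emph{pattern}
\[
\xi_{ab}=\gamma(S,a)\,\zeta_{ab}\,\overline{\gamma(S',b)}
\qquad(a\in S,\ b\in S').
\]
The couplings form the subspace $\sK(\xi)\subseteq T$ on which the entries in
each $(a,b)$ block are orthogonal to $\xi_{ab}$. Call $\xi$ \emph{generic} if
it avoids the exceptional sets in Lemma~\ref{lma:rado} for all pairs of pieces
and all $x_0,y_0$. For generic $\xi$ the conditions defining $\sK(\xi)$ are
independent, so $\sK(\xi)$ varies continuously.

\begin{lemma}\label{lma:dense}
Suppose a quadratic form $q$ on $T$ is nonnegative on $\sK(\xi)$ for every
generic $\xi$. Then it is nonnegative on each summand $T(G_1,G_2)$, and
$\Tr q>0$ unless $q=0$.
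\end{lemma}

\begin{proof}
Fix a generic $\xi$. A given entry of an element of $\sK(\xi)\cap T(G_1,G_2)$
can be any quaternion orthogonal to the corresponding $\xi_{ab}$. Otherwise
there would be a nonzero intertwiner whose other entries are all parallel to
the pattern. By Lemma~\ref{lma:rado}, with two choices of $y_0$, it would be
supported in one row, which is impossible.

Let $T_1$ and $T_2$ be distinct summands. We can now choose
$\delta_s^0\in\sK(\xi)\cap T_s$ such that in each block $(a,b)$, the entries
contributed by $\delta_1^0$ and $\delta_2^0$ (at most one each) are linearly
independent over $\R$. For general $(\delta_1,\delta_2)\in T_1\times T_2$,
project each $\xi_{ab}$ onto the orthogonal complement of the corresponding
entries. The result is a rational function of $(\delta_1,\delta_2)$ that equals
$\xi$ at $(\delta_1^0,\delta_2^0)$. Hence, for a dense set of pairs, $\delta_1$
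and $\delta_2$ lie in a common $\sK(\xi')$ with $\xi'$ generic.

It follows that $q\ge0$ on $T_1\oplus T_2$. If also $\Tr q=0$, then $q$
vanishes on every such sum, and so $q=0$.
\end{proof}

Let $S$ and $S'$ both be lines. Conjugating by $H_0$ at each point, we may index
their nodes by subpoints $\sigma$ and $\tau$. For a cellular stress, let
$w(\sigma,\tau)$ be the average of the weights between $\sigma$ and $\tau$. By
\eqref{eq:Omega}, the value of $\Omega_W/2$ on a coupling is
\begin{equation}\label{eq:local}
q(\delta)=\sum_{\sigma,\tau}w(\sigma,\tau)|\delta_{\sigma\tau}|^2
-\Tr W_SR\,\delta\delta^\dagger-\Tr W_{S'}R\,\delta^\dagger\delta.
\end{equation}
We regard $q$ as a form on all of $T$. Let $\bar w_{SS'}$ be the average of the
weights between $S$ and $S'$, and let $\bar w_S$ be the average of the weights
between distinct points of $S$.

\begin{lemma}\label{lma:local}
For arbitrary values of $w(\sigma,\tau)$, $W_S$, and $W_{S'}$ in
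\eqref{eq:local}, the following hold.
\begin{enumerate}
\item[(a)] $\Tr q=4(kn_0)^2p(1-p)(2\bar w_{SS'}-\bar w_S-\bar w_{S'})$.
\item[(b)] If $q=0$, then
  $w(\sigma,\tau)+w(\sigma',\tau')=w(\sigma,\tau')+w(\sigma',\tau)$ for all
  $\sigma,\sigma'$ in $S$ and $\tau,\tau'$ in $S'$.
\item[(c)] If $q=0$, all $w(\sigma,\tau)$ vanish, and $\bar w_S=0$, then $W_S$
  and $W_{S'}$ are the same multiple of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the projection on a line, which has size $kn_0$. Summing over an
orthonormal basis of $T$ gives $\sum|\delta_{\sigma\tau}|^2=8p(1-p)$ and
$R\sum\delta\delta^\dagger=4kn_0(Q-pI)$. Since
$\Tr W_S(Q-pI)=kn_0p(1-p)\bar w_S$, this proves (a).

Suppose $q=0$. Taking $\delta=uv^\dagger$, with unit vectors $u$ in the range
of $Q$ and $v$ in its kernel, we find
\begin{equation}\label{eq:rankone}
\sum_{\sigma,\tau}w(\sigma,\tau)|u_\sigma|^2|v_\tau|^2
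=u^\dagger W_Su-v^\dagger W_{S'}v.
\end{equation}
The forms $|u_\sigma|^2$ on the range of $Q$ are linearly independent. Indeed,
their Gram matrix $(|Q_{\sigma\sigma'}|^2)$ has least eigenvalue
$p^2-p(1-p)/(k-1)>0$. The same holds on the kernel. So we can take signed
combinations of \eqref{eq:rankone}, over $u$ and over $v$, whose left side is
the alternating sum in (b). The coefficients of each combination sum to zero,
so the right side vanishes.

In (c), equation \eqref{eq:rankone} shows that $W_S$ on the range and $W_{S'}$
on the kernel are the same scalar $c_1$. By symmetry, $W_S$ on the kernel and
$W_{S'}$ on the range are the same scalar $c_2$. Finally $\bar w_S=c_1-c_2$.
\end{proof}

\subsection{Core pairs}

A \emph{core pair} is a pair $\pi=\{S,S'\}$ of core lines that lie over
disjoint blocks of the Steiner system on $Y$. Its form $q_\pi$ in
\eqref{eq:local} depends on $k^2+2$ core lines, namely $S$, $S'$, and the lines
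joining a point of $S$ to a point of $S'$. These lie over distinct Steiner
blocks.

Let $Z$ be the space of families $W=(W_S)$ indexed by the core lines, with the
norm $\|W\|^2=\avg_S|W_S|^2$. Let $Z_0$ be the subspace that comes from the
trivial stresses with $f$ constant on subpoints. Constants and $o(1)$ terms
below refer to the limit $m\to\infty$.

\begin{lemma}\label{lma:poincare}
For $W\in Z$ we have $\sum_\pi\Tr q_\pi=0$. If $W\perp Z_0$, then
$\|W\|^2=O(\avg_\pi|q_\pi|^2)$, for any fixed norm on quadratic forms.
\end{lemma}

\begin{proof}
In a Steiner system, each block is disjoint from the same number of blocks.
Also, if each point lies in $r$ blocks, then there are $(r-1)^2-(|Y|-k)$ pairs
of disjoint blocks through any two given points. So the averages over $\pi$ of
$\bar w_{SS'}$ and of $(\bar w_S+\bar w_{S'})/2$ both equal the average of all
the weights between distinct fibers. The first claim follows from
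Lemma~\ref{lma:local}(a).

For the second, set $\eta^2=\avg_\pi|q_\pi|^2$. It suffices to move $W$ to
within $O(\eta)$ of zero by adding an element of $Z_0$, which does not change
any $q_\pi$. Define $w(\sigma,\tau)=0$ when $\sigma$ and $\tau$ lie in the same
fiber. After subtracting from the other weights their least squares
approximation by $f(\sigma)+f(\tau)$, we may assume that
$\sum_\tau w(\sigma,\tau)=0$ for all $\sigma$. Then the mean square of
\[
w(\sigma,\tau)+w(\sigma',\tau')-w(\sigma,\tau')-w(\sigma',\tau)
\]
over all quadruples of subpoints is $4\avg w^2$.

Call a quadruple good if $\sigma,\sigma'$ span a core line, $\tau,\tau'$ span
another, and these form a core pair. Given $\sigma$ and $\tau$ in distinct
fibers, at most a fraction $Ck^2/|Y|$ of the quadruples are not good, where $C$
is an absolute constant. Since $|Y|$ is large, those quadruples contribute at
most $2\avg w^2$. By Lemma~\ref{lma:local}(b) and finite-dimensional linear
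algebra, the good ones contribute $O(\eta^2)$. Thus $\avg w^2=O(\eta^2)$.

In the same way, Lemma~\ref{lma:local}(c) now shows that $(W_S,W_{S'})$ is
within $O(\eta)$ of $\R(I,I)$, in mean square over the core pairs. Every line
over a Steiner block is paired with every line over each disjoint block, and
the disjointness graph of the blocks is connected. Hence $W$ is within
$O(\eta)$ of a constant multiple of $I$.
\end{proof}

\subsection{Random phases}

A \emph{class} consists of the $m$ core lines with a given base line and slope.
Choose the phases independently and uniformly, except that the lines in one
class all get the same $k$ phases. The construction is then invariant under
translation by $\Z/m$, as far as the core lines are concerned. For each
translation orbit of core pairs, choose independently a uniformly random unit
vector $\delta_\pi\in\sK(\xi_\pi)$. Each $(\xi_\pi,\delta_\pi)$ has the same
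distribution, with $\xi_\pi$ uniform. We write $\Ex$ for expectation under it.

\begin{lemma}\label{lma:mixing}
Let $\Psi(\xi,\delta)$ be bounded and measurable with $\Ex\Psi=0$. Fix two base
lines over disjoint Steiner blocks, and let $\pi$ range over the core pairs
above them. Let $S_1(\pi)$ and $S_2(\pi)$ be the lines in two different fixed
positions among the $k^2+2$. With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item[(a)] Uniformly in $S$, the average of $\Psi(\xi_\pi,\delta_\pi)$ over the
  pairs with $S_1(\pi)=S$ is $o(1)$.
\item[(b)] Uniformly over functions $f_1,f_2$ of mean square at most $1$,
  \[
  \avg_\pi\Psi(\xi_\pi,\delta_\pi)f_1(S_1(\pi))f_2(S_2(\pi))=o(1).
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
The orbits are parametrized by the slopes $t,t'$ of the two lines and the
difference $u$ of their intercepts. Up to units, the slopes of the $k^2+2$
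lines are the forms \eqref{eq:forms}. Since $\gcd(m,\kappa)=1$, any two of
these slopes are coordinates on each level set of $\varphi$ in $(\Z/m)^3$.

The pattern remains uniform when we condition on the phases of any two of the
$k^2+2$ lines. Indeed, each unconditioned joining line randomizes its own
entry. At most two entries remain, and the unconditioned phases of $S$ and $S'$
randomize them independently.

For (a), fix a level set and the slope of $S_1$. The resulting $m$ orbits have
no other class in common. Given the phases of $S_1$, their values of $\Psi$ are
therefore independent with mean zero. Hoeffding's inequality and a union bound
prove (a).

For (b), fix a level set and arrange the values of $\Psi$ in an $m\times m$
matrix $\mathsf A$, indexed by the slopes of $S_1$ and $S_2$. Expand
$\Tr(\mathsf A\mathsf A^t)^2$ into $m^4$ products of four entries. In all but
$O(m^3)$ of them, the first orbit shares only the classes of $S_1$ and $S_2$
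with the other three, and the product has mean zero. Hence the expected
operator norm of $\mathsf A$ is $O(m^{3/4})$.

Now expand $f_1$ and $f_2$ in characters of $\Z/m$ on each class. Averaging over
an orbit pairs only matching characters. On a level set, the difference between
the intercepts of $S_1$ and $S_2$ is an affine function of their slopes. So
each character merely multiplies the rows and columns of $\mathsf A$ by complex
phases. By Cauchy--Schwarz, the expression in (b) is at most the average of
$\|\mathsf A\|/m$ over the level sets. Markov's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prp:core}
With probability $1-o(1)$, every $W\in Z$ with $q_\pi(\delta_\pi)\ge0$ for all
core pairs $\pi$ lies in $Z_0$.
\end{proposition}

\begin{proof}
Write $\ell_\pi(W)=q_\pi(\delta_\pi)$. By Lemma~\ref{lma:dense},
$\Ex\,q(\delta)^2$ is a positive definite function of $q$. Expand
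$\ell_\pi(W)^2$ in the coordinates of the $k^2+2$ matrices on which it depends,
and apply Lemma~\ref{lma:mixing} to the centered coefficients. Together with
Lemma~\ref{lma:poincare}, this gives a constant $c_0>0$ such that
\begin{equation}\label{eq:gap}
\avg_\pi\ell_\pi(W)^2\ge c_0\|W\|^2\qquad\text{for all }W\perp Z_0.
\end{equation}
It remains to find a linear relation among the $\ell_\pi$ with all coefficients
positive. Such a relation forces $\ell_\pi(W)=0$ for the $W$ in the statement,
and then $W\in Z_0$ by \eqref{eq:gap}.

There is a measurable function $\psi(\xi,\delta)$, bounded above and below by
positive constants, with $\Ex\,\psi q(\delta)=\Tr q$ for every quadratic form
$q$ on $T$. Indeed, the functionals $q\mapsto\Ex\,\psi q(\delta)$ form an open
convex cone. If it omitted the trace, a separating form $q\ne0$ would satisfy
$\Tr q\le0$ and $q(\delta)\ge0$ almost surely. This contradicts
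Lemma~\ref{lma:dense}.

Write $\psi_\pi=\psi(\xi_\pi,\delta_\pi)$. Since $\sum_\pi\Tr q_\pi=0$,
Lemma~\ref{lma:mixing}(a) shows that
\[
\avg_\pi\psi_\pi\ell_\pi(W)=\avg_S\langle e_S,W_S\rangle,
\qquad\text{where }\max_S|e_S|=o(1).
\]
This functional vanishes on $Z_0$. By \eqref{eq:gap}, there is a unique
$W^*\perp Z_0$ such that
\begin{equation}\label{eq:correction}
\avg_\pi\ell_\pi(W^*)\ell_\pi(W)=\avg_\pi\psi_\pi\ell_\pi(W)
\qquad\text{for all }W\in Z,
\end{equation}
and $\|W^*\|=o(1)$. By uniqueness, $W^*$ is translation invariant, that is,
constant on each class.

We need a uniform bound on $W^*$. In \eqref{eq:correction}, take $W$ to equal
$W_S^*$ on one line $S$ and zero elsewhere, and multiply by $m^2$. The right
side is $o(1)|W_S^*|$. On the left, the terms quadratic in $W_S^*$ are at least
a positive constant times $|W_S^*|^2$. This follows from
Lemma~\ref{lma:mixing}(a), because $\Tr W_SR\,\delta\delta^\dagger$ is a nonzero
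form when $W_S\ne0$. The remaining terms are $O(\|W^*\|)|W_S^*|$, because as
$\pi$ runs over the pairs with $S$ in a given position, the slope in each other
position is uniformly distributed.

Hence $\max_S|W_S^*|=o(1)$. The numbers $\psi_\pi-\ell_\pi(W^*)$ are therefore
positive, and \eqref{eq:correction} is the desired relation.
\end{proof}

\subsection{The remaining cells}

Let $S$ be a cell inside a fiber. We test $W_S$ with couplings of two types.
\begin{enumerate}
\item[(I)] Couple $S$ with a core line that avoids the fiber of $S$.
\item[(II)] For distinct $a,b\in S$, couple a core line through $a$ with a core
  line through $b$, lying over different Steiner blocks.
\end{enumerate}
In both cases, every cell involved other than $S$ is a core line. So if a
cellular stress vanishes on the core lines, the values of $\Omega_W/2$ on these
couplings are
\begin{equation}\label{eq:tests}
-\Tr W_SR\,\delta\delta^\dagger\qquad\text{and}\qquad
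\sum_{\sigma\text{ at }a}\ \sum_{\tau\text{ at }b}
w(\sigma,\tau)|\delta_{\sigma\tau}|^2,
\end{equation}
respectively.

\begin{proposition}\label{prp:rest}
With probability $1-o(1)$, we can choose couplings of types \textup{(I)} and
\textup{(II)} such that each nonzero cellular stress that vanishes on the core
lines is negative on one of them. They can be chosen on distinct pairs of cells
and so that the proviso in Lemma~\ref{lma:orthogonal} holds.
\end{proposition}

\begin{proof}
First suppose that all the forms \eqref{eq:tests} are nonnegative on $\sK(\xi)$
for all generic $\xi$. We claim that $W_S=0$. By Lemma~\ref{lma:dense}, type
(II) shows that the average weight $\bar w_{ab}$ in each block is nonnegative.
For a piece $G_1$ of $S$, let $p_1$ be its diagonal entry and $W_1$ the
corresponding diagonal block of $W_S$. Type (I) shows that $\Tr W_1G_1\le0$ and
$\Tr W_1(I-G_1)\ge0$. On the other hand,
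\[
\sum_{G_1}\big((1-p_1)\Tr W_1G_1-p_1\Tr W_1(I-G_1)\big)
=\sum_{G_1}\Tr W_1(G_1-p_1I)=\frac1{L^2}\sum_{a\ne b}\bar w_{ab}.
\]
So all these traces vanish. The form of type (I) then has trace zero. It is
zero by Lemma~\ref{lma:dense}, and hence $W_S=0$.

By compactness, there is a finite list of tests such that every nonzero $W_S$
is negative on one of them. Each test consists of a type (including $a$ and $b$
in type (II)), a generic $\xi$, and a vector $\delta\in\sK(\xi)$. We may replace
each $\xi$ by any pattern in a fixed neighborhood, adjusting $\delta$
accordingly. The list depends only on whether $S$ is a line or a hole.

We now show that for each $S$ and each test, there are at least a constant
times $m$ candidate pairs whose patterns are independent and uniform. Write
$z_a$ for the last coordinate of a point $a$.

For type (I), use the $m$ lines of slope $0$ over one base line that avoids the
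fiber. For each of them, the joining lines lie in distinct classes: two of them
have the same base line only if their ends in $S$ differ just in $z_a$, and
then their slopes differ. Each class occurs as a joining class for $O(1)$ of
the $m$ choices.

For type (II), fix the two base lines and let the slopes $t,t'$ vary. The
$k^2+1$ core lines involved again lie in distinct classes. Their base lines can
coincide only if $a$ and $b$ differ just in the last coordinate. In that case
the lines joining $a$ to the line of slope $t'$ have slopes $t'+(z_b-z_a)/s$,
for distinct nonzero $s$ in an interval of $k$ integers containing $0$. These
differ from each other and from $t'$, and the same holds with $a$ and $b$
exchanged. Each class occurs for $O(m)$ of the $m^2$ choices.

In both cases we can greedily select a constant times $m$ candidates for which
the classes just considered are disjoint. Their patterns are independent and
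uniform. Except with probability exponentially small in $m$, a positive
proportion of them lie in the required neighborhood. A union bound covers all
$S$ and all tests. Finally, a block inside a hole is used only by the boundedly
many tests of type (II) for that block, and each choice excludes at most
$n_1^2$ other pairs. So we can make the choices one at a time.
\end{proof}

\section{Existence of nonsingular simplices}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\rho\in(4-2\sqrt2,4+2\sqrt2)$ and carry out the construction of
\S\ref{sec:assembly} with $m$ large. By Propositions~\ref{prp:core}
and~\ref{prp:rest}, there are phases and a finite set of couplings such that
every nontrivial cellular stress is negative on one of the couplings. Indeed, a
cellular stress that is nonnegative on all of them vanishes on the core lines
after we subtract a trivial cellular stress, and then it is zero. The couplings
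belong to distinct pairs of cells, because the pairs of types (I) and (II) are
not core pairs.

This conclusion survives small changes in all the phases. The space of cellular
stresses and its subspace of trivial stresses with $f$ constant on subpoints do
not depend on the phases, in the coordinates of \S\ref{sec:coupling}. The
patterns we used are generic, so the couplings can be varied continuously.
Compactness of the unit sphere in the quotient then preserves the strict
inequalities. We may therefore assume that the phases also satisfy
Proposition~\ref{prp:reduction}.

Let $V_2$ be the span of the couplings. By Lemma~\ref{lma:orthogonal} and
Lemma~\ref{lma:criteria}(a), the space $\sC'$ is regular on $V_2$. By
Lemma~\ref{lma:orthogonal}, Proposition~\ref{prp:reduction}, and
Lemma~\ref{lma:criteria}(c), the space $\sC$ is regular on the flexes.
Proposition~\ref{prp:criterion} now gives a nonsingular tight simplex with the
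parameters \eqref{eq:parameters}, and Proposition~\ref{prp:dimension} gives the
dimension of the moduli space.

We can make $n$, and hence $N$, asymptotic to any prescribed large number.
Meanwhile $d/N\to p$, and $p$ is as close to $1/\rho$ as we wish. For a given
$\varepsilon$, finitely many values of $\rho$ therefore cover all the ratios
$N'/d'$ in the closed interval.
\end{proof}

The natural strengthening of Theorem~\ref{thm:main} would remove the error
$\varepsilon d'$.

\begin{conjecture}
For each $\varepsilon>0$ and all large $d$, there is a nonsingular tight
simplex of $N$ points in $\HH\Proj^{d-1}$ whenever
$4-2\sqrt2+\varepsilon\le N/d\le4+2\sqrt2-\varepsilon$.
\end{conjecture}

We have not been able to prove this. Our deformation argument needs an exact
simplex to start from, and the parameters \eqref{eq:parameters} are
arithmetically special. One could try to start instead from an approximate
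simplex with arbitrary parameters. That would require bounds on the individual
entries of solutions to the linearized equations, which Lemma~\ref{lma:rado}
does not provide.

\end{document}
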